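\documentclass[12pt,a4paper,oneside,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Or}{\mathcal O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\rr}{\mathfrak r}
\newcommand{\pp}{\mathfrak p}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\noindent{\Large The Engel and Kurosh problems for binary Lie algebras}

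\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} \textit{We prove that, over any commutative ring
containing $1/2$, a binary Lie algebra satisfying an Engel identity is locally
nilpotent. This extends the theorem of Kostrikin and Zelmanov and answers a
question of Filippov, who settled the case of the third Engel identity. We also
prove that in an algebraic binary Lie algebra over a field of characteristic
$\neq2$ the Jacobians generate a locally finite-dimensional ideal, and that the
Kurosh problem for such algebras reduces to Lie algebras. As a consequence,
every simple algebraic binary Lie algebra of characteristic zero, of any
dimension, is a Malcev algebra.}

\section*{Introduction}

\noindent\textbf{Binary Lie algebras.} Binary Lie algebras are the algebras all
of whose two-generated subalgebras are Lie. They first appeared in the work of
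Malcev~\cite{Mal} as the tangent algebras of analytic diassociative loops, and
they include Lie algebras and Malcev algebras. In terms of the Jacobian
$J(x,y,z)=x(yz)+y(zx)+z(xy)$, they satisfy
\begin{equation}\label{eq:BL}
xx=0,\qquad J(x,y,xy)=0,
\end{equation}
and in characteristic $\neq2$ these identities define them (Gainov~\cite{Gai}).

The finite-dimensional theory is well developed. Kuzmin~\cite{Kuz} proved
Engel's theorem for binary Lie algebras. Grishkov~\cite{G80} showed that in
characteristic zero the semisimple ones are Malcev algebras. Recently
Abdelwahab and Kaygorodov~\cite{AK} classified the complex simple
finite-dimensional binary Lie superalgebras. Much less is known in infinite
dimension, where even a prime binary Lie algebra can fail to be Malcev, as
Grishkov, Rasskazova and Shestakov~\cite{GRS} showed.

\bigskip\noindent\textbf{The Engel problem.} Let $L_x$ denote the left
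multiplication by $x$. An anticommutative algebra is \emph{$n$-Engel} if
$L_x^n=0$ for all $x$. The local nilpotency of $n$-Engel Lie algebras is the
central step in the solution of the restricted Burnside problem. It was proved
by Kostrikin~\cite{Kos} in characteristic $0$ and $p\ge n$, and by
Zelmanov~\cite{Z90,Z91} in general; a stronger form is proved in~\cite{Z17}.
Filippov~\cite{Fil75,Fil76,Fil77} carried Kostrikin's theorem over to Malcev
algebras, by reducing questions of local nilpotency and local finiteness to the
Lie homomorphic images. His results are used in the solution of the restricted
Burnside problem for Moufang loops by Grishkov, Sabinina and
Zelmanov~\cite{GSZ}. In a paper submitted in 1982 and published in 2008,
Filippov raised the following question.

\medskip\noindent\textbf{Problem} (Filippov, \cite{Fil08}). \textit{Does
Kostrikin's theorem on the local nilpotency of $n$-Engel algebras hold for
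binary Lie algebras?}\medskip

He gave a positive answer for $n=3$, over any ring of scalars containing $1/2$.
To our knowledge, no case with $n\ge4$ has been settled since.

\bigskip\noindent\textbf{Our results.} We answer Filippov's question for all
$n$, over the same rings of scalars.

\begin{theoremA}
For all $n,d\ge1$ there is a number $c(n,d)$ with the following property. Every
$n$-Engel binary Lie algebra with $d$ generators, over any commutative
associative ring containing $1/2$, is nilpotent of class at most $c(n,d)$.
\end{theoremA}

The method also applies to the Kurosh problem, where no identity and no bound on
the degrees is given. We call an algebra $B$ over a field \emph{algebraic}
(respectively, \emph{nil}) if every operator $L_x$ is algebraic (respectively,
nilpotent). Let $J(B)$ be the ideal generated by all Jacobians.

\begin{theoremB}
Let $B$ be an algebraic binary Lie algebra over a field of characteristic
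$\neq2$.
\begin{enumerate}
\item[\rm(1)] The ideal $J(B)$ is locally finite-dimensional.
\item[\rm(2)] $B$ is locally finite-dimensional if and only if the Lie algebra
$B/J(B)$ is. This is the case whenever $B/J(B)$ satisfies a non-trivial Lie
identity.
\end{enumerate}
If $B$ is nil, the same holds with ``locally nilpotent'' in place of ``locally
finite-dimensional''.
\end{theoremB}

Golod's Lie algebras~\cite{Gol} show that a condition on $B/J(B)$ is needed
in~(2). Theorem~B allows us to extend Grishkov's description of simple algebras
beyond finite dimension.

\begin{theoremC}
Let $B$ be a simple binary Lie algebra over a field $\F$ of characteristic
$\neq2$. Then $B$ satisfies no Engel identity, and if $B$ is nil, it is a Lie
algebra. If $B$ is algebraic and $\operatorname{char}\F=0$, then $B$ is a Lie
algebra or a Malcev algebra of dimension seven over its centroid.
\end{theoremC}

The main step is Theorem~\ref{thm:main}: a finitely generated graded just
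infinite binary Lie algebra whose monomials act nilpotently is a Lie algebra. We
prove it by comparing Hilbert series, without using the structure theory of
Malcev algebras. For Lie algebras we then apply Zelmanov's theorem. The passage
to a just infinite algebra with a just infinite associative envelope is borrowed
from~\cite{Z17}. The case of characteristic~$2$ is not treated here.

\section{Preliminaries}

Unless stated otherwise, algebras are over a field $\F$ of characteristic
$\neq2$. We use only the identities~\eqref{eq:BL}. They have degree at most two
in each variable, so they imply all their linearizations. Hence they are
preserved by extensions of scalars and pass to associated graded algebras.

Let $B$ be a binary Lie algebra. Linearizing~\eqref{eq:BL} in $y$ gives
\begin{equation}\label{eq:sa}
J(x,xy,z)=J(x,y,xz).
\end{equation}
The linearization of~\eqref{eq:sa} in $x$ says that
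\begin{equation}\label{eq:Delta}
\Delta(w,x,y,z)=J(wx,y,z)+J(w,x,yz)
\end{equation}
is skew-symmetric in its first and third arguments. Hence $\Delta$ is
skew-symmetric in all four.

\medskip\noindent\textbf{Operators.} Let $T=T(B)$ be the unital tensor algebra
of the space $B$, and let $T^+$ be its augmentation ideal. We write $L_x$ for
the element $x\in B$ regarded as a generator of $T$. Then $B$ is a left
$T$-module with $L_xy=xy$, and its submodules are its ideals. The image of $T$
in $\End B$ is the \emph{multiplication algebra} $M(B)$. We define the following
elements of $T$:
\begin{align}
A(x,y)&=L_xL_y+L_{xy},\notag\\
r(x,y)&=L_xL_yL_x-L_yL_x^2-L_xL_{xy}+L_{x(xy)}\notag\\
&=L_xA(y,x)-A(y,x)L_x-A(xy,x),\label{eq:r}\\
s(x,y,z)&=r(x+z,y)-r(x,y)-r(z,y)\notag\\
&=[L_x,L_y]L_z-L_yL_zL_x+L_xL_{yz}+L_zA(y,x)-L_{A(x,y)z}.\label{eq:s}
\end{align}
Let $\rr$ be the ideal of $T$ generated by all $r(x,y)$. Since
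$r(x,y)z=J(x,y,xz)-J(x,xy,z)$, we have $\rr B=0$. In particular, the dual space
$B^*$ is a right $T/\rr$-module.

Let $\sigma$ and $\tau$ be the anti-automorphisms of $T$ given by
$\sigma(L_x)=-L_x$ and $\tau(L_x)=L_x$. Note that
$\sigma\bigl(A(x,y)\bigr)=A(y,x)$. We will need the ideal
\[
C(B)=\tau(\rr)B
\]
of $B$. It is generated by the elements
\begin{equation}\label{eq:tau}
\tau\bigl(r(x,y)\bigr)z=x\bigl(y(xz)\bigr)-x\bigl(x(yz)\bigr)-(xy)(xz)+\bigl(x(xy)\bigr)z .
\end{equation}

\begin{lemma}\label{lem:C}
Let $I$ be an ideal of $B$.
\begin{enumerate}
\item[\rm(a)] Let $W$ be a right $T/\rr$-module and let $g\colon I\to W$ be a
linear map such that $g(y)L_x=g(xy)$ for all $x\in B$, $y\in I$. Then
$g\bigl(\tau(\rr)I\bigr)=0$.
\item[\rm(b)] If $I$ has codimension one, then $\tau(\rr)I=C(B)$.
\item[\rm(c)] If $C(B)=0$, then for all $x,y,z\in B$ we have in $M(B)$
\begin{equation}\label{eq:C}
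L_zA(x,y)-L_{xz}L_y+L_{[L_x,L_y]z}-L_xL_yL_z+L_xL_{yz}+L_{xy}L_z=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $g(y)a=g\bigl(\tau(a)y\bigr)$ for all $a\in T$.

(b) By~\eqref{eq:BL}, the expression~\eqref{eq:tau} vanishes for $z=y$, so it is
alternating in $y,z$. Since $\dim B/I=1$, each of its values is a sum of values
with $z\in I$.

(c) Linearizing~\eqref{eq:tau} in $x$, we get
\begin{multline*}
x\bigl(y(wz)\bigr)+w\bigl(y(xz)\bigr)-x\bigl(w(yz)\bigr)-w\bigl(x(yz)\bigr)\\
-(xy)(wz)-(wy)(xz)+\bigl(x(wy)\bigr)z+\bigl(w(xy)\bigr)z=0 .
\end{multline*}
The left side is the operator in~\eqref{eq:C} applied to $w$.
\end{proof}

\begin{lemma}\label{lem:codim}
Let $B=I\oplus\F h$, where $I$ is an ideal. Let $W=wT$ be a right
$T/\rr$-module with $wL_I=0$. For $j\ge0$ and $y\in I$ put
\[
g_j(y)=wL_h^jL_y,\qquad W_j=g_0(I)T+\dots+g_j(I)T .
\]
Then $W_0=0$, the space $W$ is spanned by the submodules $W_j$ and the elements
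$wL_h^j$, and
\[
g_{j+1}(y)L_x\equiv g_{j+1}(xy)\pmod{W_j}\qquad(x\in B,\ y\in I).
\]
\end{lemma}

\begin{proof}
Only the congruence needs a proof. Put
$d_j(y)=wL_h^jA(y,h)=g_j(y)L_h-g_j(hy)$. Then $d_0=0$, and~\eqref{eq:r} gives
$d_{j+1}(y)=d_j(y)L_h+d_j(hy)$. So all $d_j$ vanish, which settles the case
$x=h$. For $x,y\in I$, the element $s(h,y,x)$ shows that
$L_hA(y,x)\in L_IT+\rr$. Hence $wL_h^{j+1}A(y,x)\in W_j$, which settles the case
$x\in I$.
\end{proof}

The next lemma is Kuzmin's theorem~\cite{Kuz} in Jacobson's form. For Malcev
algebras this form is due to Stitzinger~\cite{Sti}.

\begin{lemma}\label{lem:Engel}
Let $B$ be a finite-dimensional binary Lie algebra and let $W$ be a
finite-dimensional right $T/\rr$-module. Suppose that $B$ is spanned by a
multiplicatively closed set $S$, and that $L_b$ is nilpotent on $B$ and on $W$
for every $b\in S$. Then $T^+$ acts nilpotently on $W$, and $B$ is nilpotent.
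\end{lemma}

\begin{proof}
The second claim follows from the first for $W=B^*$, since a product of $2^m$
elements lies in $(T^+)^mB$. We prove the first by induction on $\dim B$, and we
may assume that $B\ne0$ and $W$ is irreducible.

Let $I$ be maximal among the proper subalgebras spanned by subsets of $S$. By
induction, $T(I)^+$ acts nilpotently on $W$ and on $B^*$, hence also on $B$. So
$wL_I=0$ for some non-zero $w\in W$. Also, multiplying an element of
$S\setminus I$ by elements of $S\cap I$ for as long as the product stays outside
$I$, we find $h\in S\setminus I$ with $Ih\subseteq I$. By maximality
$B=I\oplus\F h$, and Lemma~\ref{lem:codim} applies.

If all $g_j$ vanish, then $WL_I=0$, and we are done because $L_h$ is nilpotent.
Otherwise let $g=g_j$ be the first non-zero one. Then $g(y)L_x=g(xy)$, so $g(I)$
is a submodule and $g(I)=W$. Write $wL_h^j=g(z)$ with $z\in I$. For all $y\in I$
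we get
\[
g(y)=g(z)L_y=g(yz)=-g(L_zy).
\]
Since $L_z$ is nilpotent on $B$, this gives $g=0$, a contradiction.
\end{proof}

\medskip\noindent\textbf{Graded algebras.} All our gradings are bounded below.
For a graded space $Y=\bigoplus Y_n$ we use the notation $Y_{\ge n}$ and
$Y_{<n}$, and $Y(t)=\sum_n(\dim Y_n)t^n$ denotes its Hilbert series. We often
use the graded Nakayama lemma: if $U=\F\oplus U^+$ is an associative algebra
with $U^+=U_{\ge1}$, then a graded $U$-module $Y$ is generated by any graded
subspace which maps onto $Y/U^+Y$.

\begin{definition}
An \emph{admissible algebra} is a finitely generated graded binary Lie algebra
$B=\bigoplus_{n\ge1}B_n$, together with a multiplicatively closed set $S$ of
homogeneous elements which spans $B$, such that $L_b$ is nilpotent on $B$ for
every $b\in S$. We grade $T$ by $\deg L_x=\deg x$. An \emph{envelope} of $B$ is
a graded quotient algebra of $T/\rr$ in which all $L_b$, $b\in S$, are nilpotent.
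\end{definition}

For example, $M(B)$ is an envelope. The following lemma replaces the
Poincar\'e--Birkhoff--Witt theorem.

\begin{lemma}\label{lem:PBW}
Let $U$ be an envelope of an admissible algebra $B$.
\begin{enumerate}
\item[\rm(a)] If $L_{B_{\ge n}}$ vanishes in $U$ for some $n$, then
$\dim U<\infty$.
\item[\rm(b)] If $0<t<1$ and $B(t)<\infty$, then $U(t)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a linearly ordered basis of $B$ contained in $S$, and consider words in
the corresponding letters $L_b$. Modulo $\rr$ and shorter words we have
\[
L_xL_yL_x\equiv L_yL_x^2,\qquad
L_xL_yL_z\equiv L_yL_xL_z+L_yL_zL_x-L_zL_yL_x .
\]
There are finitely many words of each degree. By induction on the length and the
lexicographic order, $U$ is spanned by the words having no subword $L_xL_yL_z$
with $x>y$ and $x\ge z$. Such a word is a product of blocks $L_b^k$ or
$L_b^kL_{b'}$, where $k\ge1$, $b'<b$, and $b$ strictly increases from block to
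block. In case~(a) only finitely many of these words are non-zero in $U$. In
case~(b),
\[
U(t)\le\prod_b\Bigl(1+\bigl(1+B(t)\bigr)\frac{t^{\deg b}}{1-t^{\deg b}}\Bigr)
\le\exp\frac{\bigl(1+B(t)\bigr)B(t)}{1-t}<\infty .\qedhere
\]
\end{proof}

A graded algebra is \emph{just infinite} if it is infinite-dimensional and all
its non-zero graded ideals have finite codimension. In an algebra generated by
finitely many elements of positive degree, a graded ideal of finite codimension
is finitely generated as an ideal. By Zorn's lemma, such an algebra is
finite-dimensional or has a just infinite graded quotient.

\medskip\noindent\textbf{Theorems of Zelmanov and Grishkov.} We quote two
results. The second is needed only for the last statement of Theorem~C.

\begin{theorem}[{Zelmanov \cite[Theorem~1.1]{Z17}}]\label{thm:Z}
Let $\mathfrak g$ be a Lie algebra over a field, generated by a finite set $X$
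and satisfying a non-trivial polynomial identity. If all elements of $X$ and all
their iterated commutators are ad-nilpotent, then $\mathfrak g$ is nilpotent.
\end{theorem}

\begin{theorem}[Grishkov \cite{G80}]\label{thm:G}
Let $D$ be a finite-dimensional binary Lie algebra over a field of
characteristic zero.
\begin{enumerate}
\item[\rm(a)] The quotient of $D$ by its largest solvable ideal is a Malcev
algebra.
\item[\rm(b)] If $D$ is solvable, then $L_x$ is nilpotent on $D$ for every
$x\in D^2$.
\end{enumerate}
\end{theorem}

It is enough to know Theorem~\ref{thm:G} over $\mathbb C$, since the structure
constants of $D$ generate a field which embeds in $\mathbb C$.

\section{Just infinite algebras}

In this section $\F$ is algebraically closed and $B$ is a just infinite
admissible algebra. Our aim is to prove that $B$ is a Lie algebra.

\subsection{The bimodule \texorpdfstring{$V$}{V}}

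\begin{lemma}\label{lem:fg}
The algebra $M=M(B)$ is finitely generated.
\end{lemma}

\begin{proof}
Let $\varepsilon(x)$ be the class of $L_x$ in $M^+/(M^+)^2$. It suffices to show
that $\varepsilon$ vanishes in large degrees. By~\eqref{eq:r},
$\varepsilon\bigl(x(xy)\bigr)=0$, so $\varepsilon\bigl(x(yz)\bigr)$ is
alternating in $x,y,z$.

If $C(B)=0$, then~\eqref{eq:C} gives $2\varepsilon\bigl(x(yz)\bigr)=0$, and
$B(BB)$ contains all components of large degree. Let $C(B)\neq0$. From
$\varepsilon\bigl((xy)z\bigr)=\varepsilon\bigl(y(xz)\bigr)$ we get
$\varepsilon\bigl((\tau(a)y)z\bigr)=\varepsilon\bigl(y(az)\bigr)$ for all
$a\in T$. Hence $\varepsilon\bigl(C(B)B\bigr)=0$. Since $C(B)$ has finite
codimension, $C(B)B$ contains all components of large degree.
\end{proof}

As $B$ is a finitely generated $M$-module, $M$ is infinite-dimensional. We fix a
just infinite graded quotient $R=T/\pp$ of $M$ and denote by $\rho(x)$ the image
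of $L_x$ in $R$. Then:
\begin{enumerate}
\item[(R1)] the product of two non-zero graded ideals of $R$ is non-zero;
\item[(R2)] $\rho(I)\neq0$ for every non-zero graded ideal $I$ of $B$.
\end{enumerate}
Indeed, $R$ is finitely generated, so $R_{\ge m}R_{\ge n}$ contains all
components of large degree. This gives (R1), and (R2) follows from
Lemma~\ref{lem:PBW}(a).

For a graded right $R$-module $Y$, let $\Or(Y)$ be the graded space of linear
maps $B\to Y$ spanned by the maps
\[
z\mapsto u\,\rho(az)\,b\qquad(u\in Y,\ a\in T,\ b\in R).
\]
Multiplication of values makes $\Or=\Or(R)$ an $R$-bimodule. Put
\[
V=\Or/R^+\Or ,
\]
and let $\vp\in V$ be the class of $\rho$. The space $V$ is a right $R$-module.
We let $a\in T$ act on it on the left by $f\mapsto f\circ\sigma(a)$. Then
$V=T\vp T$ is a graded $T$-bimodule with
\[
\sigma(\rr)V=0,\qquad V\pp=0 .
\]
The class of the map $z\mapsto\rho(az)b$ is $\sigma(a)\vp b$. So an equality in
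$R$ which holds for all $z\in B$, and is linear in $z$, gives a relation in $V$.
In this relation the terms beginning with a factor from $R^+$ that does not
involve $z$ disappear.

\begin{lemma}\label{lem:rel}
For all $x,y\in B$ we have
\begin{align}
A(x,y)\vp&=\vp A(x,y),\label{eq:A}\\
L_y\vp L_x&=\vp(L_xL_y-L_{xy})&&\text{if }\sigma(\rr)\subseteq\pp,\label{eq:sig}\\
L_y\vp L_x&=-\vp(L_xL_y-L_{xy})&&\text{if }\tau(\rr)\subseteq\pp.\label{eq:ta}
\end{align}
\end{lemma}

\begin{proof}
The element $s(x,y,z)$ vanishes in $R$, and only the last two terms
of~\eqref{eq:s} contribute to $V$. They give $\vp A(y,x)-A(y,x)\vp=0$. In the
same way, if $\sigma\bigl(s(x,y,z)\bigr)$ or $\tau\bigl(s(x,y,z)\bigr)$ vanishes
in $R$ for all $z$, we get, respectively,
\[
\vp[L_x,L_y]-L_y\vp L_x+A(y,x)\vp=0\qquad\text{or}\qquad
-\vp[L_x,L_y]-L_y\vp L_x-A(y,x)\vp=0 .
\]
It remains to use~\eqref{eq:A} and $[L_x,L_y]+A(y,x)=L_xL_y-L_{xy}$.
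\end{proof}

\begin{proposition}\label{prop:C0}
If $C(B)=0$, then $\dim V<\infty$.
\end{proposition}

\begin{proof}
Here $\tau(\rr)\subseteq\pp$, so~\eqref{eq:ta} holds. Moreover, \eqref{eq:C}
gives
\[
\vp A(x,y)+L_x\vp L_y-[L_x,L_y]\vp=0 .
\]
By~\eqref{eq:ta}, $L_x\vp L_y=-\vp(L_yL_x+L_{xy})$, so $\vp$ commutes with
$[L_x,L_y]$. It also commutes with $A(x,y)-A(y,x)=[L_x,L_y]+2L_{xy}$. Hence
\begin{equation}\label{eq:B2}
L_c\vp=\vp L_c\qquad(c\in B^2).
\end{equation}
For $x,y\in B^2$, \eqref{eq:ta} now reads $\vp L_{xy}=\vp(L_xL_y+L_yL_x)$. One
side is skew-symmetric and the other is symmetric, so both vanish. Thus the
graded subspace
\[
E=\{e\in B^2:\vp L_e=0\}
\]
contains $B^2B^2$. We have $B^2B^2\neq0$. Otherwise the image of $T$ in
$\End B^2$ would be finite-dimensional by Lemma~\ref{lem:PBW}(a), and so would
be the finitely generated ideal $B^2$.

Let $e\in E$. Taking $x=e$ in~\eqref{eq:ta} gives $\vp L_{ey}=0$, so $E$ is an
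ideal. Taking $y=e$ and using~\eqref{eq:B2} then gives $\vp L_xL_e=0$. Repeated
use of~\eqref{eq:ta} shows that $\vp T^+\subseteq T\vp L_B$, and therefore
$\vp TL_E=0$. By (R2), a non-zero graded ideal of $R$ annihilates $\vp T$. So
$\dim\vp T<\infty$.

Finally, $\vp T+L_B\vp$ is a sub-bimodule by~\eqref{eq:A} and~\eqref{eq:ta}, so
it equals $V$. It is finite-dimensional by~\eqref{eq:B2}, since
$\dim B/B^2<\infty$.
\end{proof}

Put $\psi(x)=L_x\vp-\vp L_x$, and let $\Psi$ be the sub-bimodule of $V$
generated by $\psi(B)$. The relation~\eqref{eq:A} can be written as
\begin{equation}\label{eq:psi}
\psi(x)L_y+L_x\psi(y)+\psi(xy)=0 .
\end{equation}
Hence $\Psi=T\psi(B)=\psi(B)T$. Clearly $V=T\vp+\Psi=\vp T+\Psi$.

\begin{proposition}\label{prop:C1}
If $C(B)\neq0$, then $\Psi$ and $V$ are finitely generated both as left and as
right $T$-modules.
\end{proposition}

\begin{proof}
In the right $T/\rr$-module $\Psi/T^+\Psi$ we have $\psi(y)L_x=\psi(xy)$
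by~\eqref{eq:psi}. By Lemma~\ref{lem:C}(a), this module is an image of the
finite-dimensional space $B/C(B)$. The left module $\Psi/\Psi T^+$ becomes a
right $T/\rr$-module if we put $v*a=\sigma(a)v$. Then again
$\psi(y)*L_x=\psi(xy)$, so this module is finite-dimensional too. Now apply
Nakayama's lemma.
\end{proof}

In both cases $V$ is a finitely generated right $R$-module. By Nakayama's lemma,
\begin{equation}\label{eq:bimod}
\Or\text{ is a finitely generated $R$-bimodule.}
\end{equation}

\subsection{The growth argument}

The next lemma says that $R$ is centrally closed in the graded sense. For
related results on just infinite associative algebras see~\cite{BFP,RRZ}.

\begin{lemma}\label{lem:central}
Let $\mathfrak a$ be a non-zero graded ideal of $R$. Then every homogeneous
homomorphism of $R$-bimodules $f\colon\mathfrak a\to R$ is the multiplication by
a scalar.
\end{lemma}

\begin{proof}
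If $f(u)=0$, then $uf(v)=f(u)v=0$ for all $v\in\mathfrak a$. So by (R1) any such
map is zero or injective. If $f$ has degree $0$, then it has an eigenvalue
$\lambda$ on a non-zero component $R_n\subseteq\mathfrak a$, and then
$f-\lambda=0$.

Suppose that $f\neq0$ has non-zero degree. Replacing $f$ by $f^{-1}$ if
necessary and restricting it, we may assume that the degree is positive and
$\mathfrak a=R_{\ge n}$. Then $f(\mathfrak a)$ is a non-zero graded ideal
contained in $\mathfrak a$. It has finite codimension, so $\mathfrak a$ is a
finitely generated $\F[f]$-module. Hence $W=\mathfrak a/(f-1)\mathfrak a$ is a
finite-dimensional right $R$-module. The space $(f-1)\mathfrak a$ contains no
non-zero homogeneous element, so (R1) gives $W(R^+)^m\neq0$ for all $m$.

On the other hand, consider the ideal $I=\{z\in B:W\rho(Tz)=0\}$ of $B$. Let
$f_1,\dots,f_k$ generate the bimodule $\Or$, see~\eqref{eq:bimod}. Then $I$
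contains every $z$ such that all $f_i(z)$ annihilate $W$. So $\dim B/I<\infty$,
and Lemma~\ref{lem:Engel} for $B/I$ shows that $R^+$ acts nilpotently on $W$.
This is a contradiction.
\end{proof}

The following consequence is a graded version of an argument of
Martindale~\cite{Mar}. We let $R$ act on $B\otimes R$ from both sides through
the second factor.

\begin{lemma}\label{lem:tensor}
Every non-zero graded sub-bimodule $Z$ of $B\otimes R$ contains a non-zero
element $z\otimes b$ with $z$ and $b$ homogeneous.
\end{lemma}

\begin{proof}
Fix a homogeneous basis of $B$. Choose a non-zero homogeneous element
$\xi=\sum_{i=1}^kz_i\otimes b_i$ of $Z$, where the $z_i$ are distinct basis
elements and $k$ is minimal. By minimality, the projection of $R\xi R$ to the
coefficient of $z_1$ is injective. So $b_1\mapsto b_i$ defines a homogeneous
homomorphism of bimodules $Rb_1R\to R$. By Lemma~\ref{lem:central},
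$b_i=\lambda_ib_1$ with $\lambda_i\in\F$, and
$\xi=\bigl(\sum\lambda_iz_i\bigr)\otimes b_1$.
\end{proof}

\begin{theorem}\label{thm:growth}
Let $Y$ be a finitely generated graded right $R$-module. Suppose that there are
homogeneous linear maps $f_1,\dots,f_k\colon B\to Y$ such that
\[
\Or(Y)\subseteq\End_R(Y)\circ f_1+\dots+\End_R(Y)\circ f_k .
\]
Then $\dim Y<\infty$.
\end{theorem}

\begin{proof}
For a linear map $f\colon B\to Y$ define $\hat f\colon B\otimes R\to Y$ by
$\hat f(z\otimes b)=f(z)b$. Let $t_0$ be the radius of convergence of $R(t)$.
Since $R$ is finitely generated and infinite-dimensional, $0<t_0\le1$.

\begin{enumerate}
\item[{\bf Step 1:}] $B(t_0)=\infty$.

Suppose that $B(t_0)<\infty$. Then $t_0<1$, because $\dim B=\infty$, and
$R(t_0)<\infty$ by Lemma~\ref{lem:PBW}(b). Let $R$ be generated in degrees at
most $m$, and put $Q=R_n\oplus\dots\oplus R_{n+m-1}$. For large $n$ we have
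$Q(t_0)<1$, hence $Q(t_1)<1$ for some $t_1>t_0$. Since $R_{\ge n}=QR$, we have
$R=\sum_{i\ge0}Q^iR_{<n}$. Therefore
$R(t_1)\le R_{<n}(t_1)/\bigl(1-Q(t_1)\bigr)<\infty$, contrary to the choice of
$t_0$.

\item[{\bf Step 2:}] The maps $\hat f_1,\dots,\hat f_k$ have a non-zero common
kernel.

Otherwise $(B\otimes R)_n$ embeds in $\bigoplus_iY_{n+\deg f_i}$ for every $n$.
As $Y$ is finitely generated, there is a Laurent polynomial $q$ such that
\[
B(t)R(t)\le\sum_it^{-\deg f_i}\,Y(t)\le q(t)R(t)\qquad(0<t<t_0).
\]
Dividing by $R(t)$ and letting $t\to t_0$, we get $B(t_0)\le q(t_0)$. This
contradicts Step~1.

\item[{\bf Step 3:}] $\dim Y<\infty$.

Let $Z$ be the common kernel of all $\hat f$ with $f\in\Or(Y)$. By Step~2 and
the hypothesis, $Z\neq0$. The space $\Or(Y)$ is graded and is closed under right
multiplication of values by $R$, so $Z$ is a graded sub-bimodule. By
Lemma~\ref{lem:tensor} it contains a non-zero element $z\otimes b$ with $z,b$
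homogeneous. This means that
\[
Y\cdot\bigl(R\rho(Tz)R\bigr)\cdot(RbR)=0 .
\]
By (R1) and (R2), a non-zero graded ideal of $R$ annihilates $Y$. This ideal has
finite codimension, and $Y$ is finitely generated.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{cor:V}
We have $\dim V=\infty$ and $C(B)\neq0$. Consequently, $\dim D/C(D)<\infty$ for
every admissible algebra $D$.
\end{corollary}

\begin{proof}
If $\dim V<\infty$, then $\Or$ is a finitely generated left $R$-module by
Nakayama's lemma, and Theorem~\ref{thm:growth} for $Y=R$ gives $\dim R<\infty$.
So $\dim V=\infty$, and $C(B)\neq0$ by Proposition~\ref{prop:C0}. This holds for
every just infinite admissible algebra $B$. Hence $D/C(D)$ has no just infinite
quotient, and so it is finite-dimensional.
\end{proof}

\subsection{The Jacobi identity}

We first strengthen Lemma~\ref{lem:PBW}(a) to one-sided ideals.

\begin{proposition}\label{prop:onesided}
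Let $U$ be an envelope of an admissible algebra $D$. Then for every $n$ the
right ideal $L_{D_{\ge n}}U$ has finite codimension in $U$.
\end{proposition}

\begin{proof}
We use induction on $\dim D_{<n}$. If $D_{<n}=0$, there is nothing to prove.
Otherwise choose a basis of $D$ contained in $S$. Let $h$ be a basis element of
least degree and let $I$ be the span of the others. Then $I$ is a graded ideal
of codimension one and $I_{\ge n}=D_{\ge n}$.

Apply Lemma~\ref{lem:codim} to $W=U/L_IU$, with $w$ the class of $1$. Since
$L_h$ is nilpotent, only finitely many of the elements $wL_h^j$ and of the maps
$g_j$ are non-zero. By Lemma~\ref{lem:C}(a),(b), each factor $W_{j+1}/W_j$ is an
image of $I/C(D)$, which is finite-dimensional by Corollary~\ref{cor:V}. Thus
\begin{equation}\label{eq:LI}
\dim U/L_IU<\infty .
\end{equation}
This holds for every envelope, in particular for $M(D)$. Since $I$ is a finitely
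generated $M(D)$-module, it follows that $\dim I/I^2<\infty$. So $I$ is finitely
generated as an algebra, and it is admissible with the set $S\cap I$.

The unital subalgebra $U'$ of $U$ generated by $L_I$ is an envelope of $I$. By
induction, $L_{D_{\ge n}}U'$ has finite codimension in $U'$. By~\eqref{eq:LI}
and Nakayama's lemma, $U$ is a finitely generated left $U'$-module. The claim
follows.
\end{proof}

\begin{proposition}\label{prop:Psi}
$\dim\Psi<\infty$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:V}, $C(B)\neq0$. So by Proposition~\ref{prop:C1} both
$\Psi$ and $V$ are finitely generated on each side. We check the remaining
hypothesis of Theorem~\ref{thm:growth} for $Y=\Psi$. Note that the left action
of $T$ on $\Psi$ is by endomorphisms of the right $R$-module.

Let $\Pp$ be the span of the maps $z\mapsto a\psi(a'z)$ from $B$ to $\Psi$,
where $a,a'\in T$. It is a graded $\bigl(T,M(B)\bigr)$-bimodule generated by
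$\psi$: the algebra $T$ acts on the values and $M(B)$ acts on the argument. For
$u\in\Psi$ let $q_u$ be the map $z\mapsto u\rho(z)$. Then $q_{au}=aq_u$,
and~\eqref{eq:psi} says that
\begin{equation}\label{eq:q}
q_{\psi(x)}=-L_x\psi-\psi\circ L_x .
\end{equation}
Since $\Psi=T\psi(B)$, all $q_u$ lie in $\Pp$.

The left module $\Psi$ is finitely generated, so
$\psi(B_{\ge n})\subseteq T^+\Psi$ for some $n$. By~\eqref{eq:q},
$\psi\circ L_x\in T^+\Pp$ for all $x\in B_{\ge n}$. Hence $\Pp/T^+\Pp$ is an
image of $M(B)/L_{B_{\ge n}}M(B)$, which is finite-dimensional by
Proposition~\ref{prop:onesided}. So the left $T$-module $\Pp$ is generated by
finitely many homogeneous maps $p_i$.

The left module $V$ is finitely generated, so $V=T\vp R_{<m}$ for some $m$. By
Nakayama's lemma, the left $R$-module $\Or$ is generated by the maps
$z\mapsto\rho(az)b$ with $a\in T$ and $b\in R_{<m}$. Therefore $\Or(\Psi)$ is
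spanned by the maps $z\mapsto q_u(az)b$ with $u\in\Psi$, $a\in T$ and
$b\in R_{<m}$. As $q_u\circ a\in\Pp$, all these maps lie in the left $T$-module
generated by the finitely many maps $z\mapsto p_i(z)b_j$, where the $b_j$ form a
homogeneous basis of $R_{<m}$. Thus Theorem~\ref{thm:growth} applies.
\end{proof}

\begin{theorem}\label{thm:main}
A just infinite admissible algebra over an algebraically closed field of
characteristic $\neq2$ is a Lie algebra.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:V} and Proposition~\ref{prop:Psi}, the bimodule $V/\Psi$
is infinite-dimensional. It is generated by the class $\bar\vp$ of $\vp$, and
$a\bar\vp=\bar\vp a$ for all $a\in T$. So $V/\Psi\cong T/\mathfrak q$, where
\[
\mathfrak q=\{a\in T:\bar\vp a=0\}=\{a\in T:a\bar\vp=0\}
\]
is a two-sided graded ideal containing both $\pp$ and $\sigma(\rr)$. Since
$R=T/\pp$ is just infinite, $\mathfrak q=\pp$. Hence $\sigma(\rr)\subseteq\pp$,
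and~\eqref{eq:sig} holds. In $V/\Psi$ it reads
$\bar\vp\bigl([L_x,L_y]-L_{xy}\bigr)=0$, that is,
\[
\rho(xy)=[\rho(x),\rho(y)]\qquad(x,y\in B).
\]
So $\rho$ is a homomorphism of $B$ to a Lie algebra. Its kernel is a graded
ideal, which is zero by (R2).
\end{proof}

\section{An identity modulo the nucleus}

This section is not needed for Theorem~A. Here $B$ is an arbitrary binary Lie
algebra over a field of characteristic $\neq2$. Put
\[
N=\{n\in B:J(n,B,B)=0\},\qquad N_0=\{n\in N:nB\subseteq N\}.
\]
We construct a non-trivial polynomial with values in the nucleus $N$. It plays
the role that Kleinfeld's polynomial $[x,y]^4$ plays for alternative
rings~\cite{Kle}.

\begin{lemma}\label{lem:nuc}
$N_0$ is an ideal of $B$, $N^2\subseteq N_0$, and $N_0J(B)=0$.
\end{lemma}

\begin{proof}
For $n\in N$, the element $J(nx,y,z)=\Delta(n,x,y,z)$ is skew-symmetric in
$x,y,z$. Hence $J(nx,y,z)=J(x,ny,z)=J(x,y,nz)$. For $m,n\in N$ this gives
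$J(mn,y,z)=0$ and
\[
J\bigl(m(nx),y,z\bigr)=J(x,my,nz)=J\bigl(n(mx),y,z\bigr).
\]
Since $(mn)x=m(nx)-n(mx)$, we get $mn\in N_0$.

Let $n\in N_0$. The element $J\bigl((nx)y,z,w\bigr)$ is skew-symmetric in $y,z$,
because $nx\in N$. It is symmetric in $x,y$, because $(nx)y-(ny)x=n(xy)\in N$.
So it is zero, and $nx\in N_0$. Finally, $L_n$ is a derivation with image in
$N$, so it annihilates all Jacobians. The equality $n(xy)=(nx)y+x(ny)$ shows
that the annihilator of $N_0$ is an ideal, and hence it contains $J(B)$.
\end{proof}

\begin{lemma}\label{lem:u}
$J\bigl(h,\,(hx)(h(hx)),\,z\bigr)=0$ for all $h,x,z\in B$.
\end{lemma}

\begin{proof}
Fix $h$. On trilinear functions of $x,y,z$ consider the commuting operators
$\alpha,\beta,\gamma$ which substitute $hx$ for $x$, $hy$ for $y$ and $hz$ for
$z$, respectively. Put
\[
G_1=J(h,x,yz),\qquad G_2=J(h,y,zx),\qquad G_3=J(h,z,xy),
\]
\[
E_1=(\beta-\gamma)G_1,\qquad E_2=(\gamma-\alpha)G_2,\qquad E_3=(\alpha-\beta)G_3 .
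\]
Write $J=J(x,y,z)$ and $\Delta=\Delta(h,x,y,z)$. The skew-symmetry
of~\eqref{eq:Delta} gives $G_1=\Delta-\alpha J$, $G_2=\Delta-\beta J$ and
$G_3=\Delta-\gamma J$. Hence $E_1+E_2+E_3=0$.

By~\eqref{eq:sa}, $(\alpha-\beta-\gamma)G_1=J\bigl(h,x,J(h,y,z)\bigr)$, and this
function is annihilated by $\beta-\gamma$. Together with the cyclic symmetry,
this gives
\[
(\alpha-\beta-\gamma)E_1=(\beta-\gamma-\alpha)E_2=(\gamma-\alpha-\beta)E_3=0 .
\]
So $E_3=-E_1-E_2$ is annihilated by
$(\alpha-\beta-\gamma)(\beta-\gamma-\alpha)$. Replacing $\gamma$ by
$\alpha+\beta$, we get $4\alpha\beta E_3=0$. It remains to put $y=x$.
\end{proof}

Put $u_i=(hx_i)\bigl(h(hx_i)\bigr)$ and
\[
f(h,x_0,\dots,x_4)=\sum_{\pi\in S_4}\sgn(\pi)\,
L_{u_{\pi(1)}}L_{u_{\pi(2)}}L_{u_{\pi(3)}}L_{u_{\pi(4)}}u_0 .
\]
In the next proof we differentiate with respect to a generic element, in the
spirit of the theorem of Duflo and Vergne~\cite{DV} on generic stabilizers.

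\begin{proposition}\label{prop:f}
All values of $f$ in $B$ lie in $N$.
\end{proposition}

\begin{proof}
We work in the free binary Lie algebra $\mathcal F$ with generators
$h,x_0,x_1,\dots$. Put
\[
K=\{p\in\mathcal F:J(h,p,\mathcal F)=0\},\qquad p'=hp .
\]
By~\eqref{eq:sa}, $K'\subseteq K$, and by Lemma~\ref{lem:u} all $u_i$ lie in
$K$. For $v\in\mathcal F$ let $\partial_v$ be the derivation which sends $h$ to
$v$ and all $x_i$ to $0$. For $p\in K$ define a linear operator $P_p$ on
$\mathcal F$ by $P_pv=\partial_v(p)$. Applying $\partial_v$ to $J(h,p,z)=0$, we
get
\begin{equation}\label{eq:P}
J(p,v,z)=J(h,P_pv,z)\qquad(v,z\in\mathcal F).
\end{equation}
Taking $z\in K$ shows that $J(K,K,\mathcal F)=0$. Taking $v\in K$ then shows
that $P_pK\subseteq K$. Let $\bar P_p$ be the induced operator on
$\mathcal F/K$. Applying $\partial_v$ to $J(p,q,z)=0$, where $p,q\in K$, and
using~\eqref{eq:P}, we get $J\bigl(h,[P_p,P_q]v,z\bigr)=0$. So the operators
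$\bar P_p$ commute.

The Leibniz rule for $\partial_v(hp)$ gives $L_p=L_hP_p-P_{p'}$. Hence $K$ is a
subalgebra. For $p,q\in K$ we also have $P_{pq}=L_pP_q-L_qP_p$ and $J(h,p,q)=0$.
Therefore
\begin{equation}\label{eq:Witt}
\bar P_{pq}=\bar P_p\bar P_{q'}-\bar P_{p'}\bar P_q,\qquad (pq)'=p'q+pq' .
\end{equation}
Consider the ring of differential polynomials in $y_0,\dots,y_4$ with the
bracket $[a,b]=ab'-a'b$. By~\eqref{eq:Witt}, $\bar P_f$ is the image of
\[
\sum_{\pi\in S_4}\sgn(\pi)\,[y_{\pi(1)},[y_{\pi(2)},[y_{\pi(3)},[y_{\pi(4)},y_0]]]]
\]
under the ring homomorphism $y_i^{(j)}\mapsto\bar P_{L_h^ju_i}$. This sum is
zero, which is the standard identity for vector fields on a line. Indeed, each
of its monomials has total order $4$, while a non-zero multilinear differential
polynomial alternating in four variables has total order at least $0+1+2+3$.
Thus $\bar P_f=0$, and $J(f,\mathcal F,\mathcal F)=0$ by~\eqref{eq:P}.
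\end{proof}

We call a multilinear identity \emph{essential} if it fails in the free Lie
algebra.

\begin{corollary}\label{cor:PI}
The algebra $B/N_0$ satisfies an essential identity.
\end{corollary}

\begin{proof}
Let $\tilde f$ and $\tilde u_i$ be copies of $f$ and $u_i$ in new variables. By
Lemma~\ref{lem:nuc} and Proposition~\ref{prop:f}, $B/N_0$ satisfies
$f\tilde f=0$. Evaluate these polynomials in the commutator algebra of a free
associative algebra. The ten elements $u_i,\tilde u_i$ are linearly independent
and homogeneous of the same degree, so they generate a free associative
subalgebra freely. Hence $[f,\tilde f]\neq0$. The full linearization of a
non-zero multihomogeneous associative polynomial is non-zero in any
characteristic. So the full linearization of $f\tilde f$ is essential.
\end{proof}

\section{Proof of Theorems A, B and C}

We first extend Theorem~\ref{thm:Z} to binary Lie algebras.

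\begin{theorem}\label{thm:PI}
Let $B$ be a binary Lie algebra over a field of characteristic $\neq2$ which is
generated by a finite set $X$ and satisfies an essential identity. If $L_b$ is
algebraic for every monomial $b$ in $X$, then $\dim B<\infty$. If all these
operators are nilpotent, then $B$ is nilpotent.
\end{theorem}

\begin{proof}
We may assume that $\F$ is algebraically closed. Filter $B$ by the length of
monomials in $X$, and let $D$ be the associated graded algebra. If $L_b$ is
annihilated by a polynomial of degree $m$, then $L_{\bar b}^m=0$ for the
corresponding monomial $\bar b$ of $D$. So $D$ is admissible, with $S$ the set
of monomials, and it satisfies the same essential identity.

A just infinite quotient of $D$ would be a Lie algebra by
Theorem~\ref{thm:main}, and so it would be nilpotent and finite-dimensional by
Theorem~\ref{thm:Z}. Thus no such quotient exists, and $\dim B=\dim D<\infty$.
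The last statement follows from Lemma~\ref{lem:Engel}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $G$ be the algebra over $\mathbb Z[1/2]$ with $d$ generators which is
defined by the identities~\eqref{eq:BL}, the linearized Engel identity
\[
\sum_{\pi\in S_n}L_{x_{\pi(1)}}\cdots L_{x_{\pi(n)}}y=0,
\]
and the relations $L_b^nG=0$ for all monomials $b$ in the generators. It is
graded by length, and its components $G_m$ are finitely generated
$\mathbb Z[1/2]$-modules. Any algebra as in the theorem is spanned over its ring
of scalars by a homomorphic image of $G$. So it suffices to show that $G$ is
nilpotent.

The linearized Engel identity is essential over every field. By
Theorem~\ref{thm:PI}, the algebra $G\otimes\mathbb Q$ is nilpotent, and so is
$G/pG$ for every odd prime $p$. Hence there is $m_0$ such that $G_m$ is finite
for all $m\ge m_0$. Let $q$ be an odd integer annihilating
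$G_{m_0},\dots,G_{2m_0}$. These components generate the ideal $G_{\ge m_0}$, so
$qG_m=0$ for all $m\ge m_0$. For large $m$ we have $G_m=pG_m$ for every prime
$p$ dividing $q$. Therefore $G_m=qG_m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Corollary~\ref{cor:PI} and Theorem~\ref{thm:PI}, the algebra $B/N_0$ is
locally finite-dimensional. Let $D$ be a finitely generated subalgebra of $B$
whose image in $B/J(B)$ is finite-dimensional. Then the ideal
$I=D\cap N_0\cap J(B)$ has finite codimension in $D$, and $I^2=0$ by
Lemma~\ref{lem:nuc}. For $m>\dim D/I$, all values in $D$ of the polynomial
\[
\sum_{\pi\in S_m}\sgn(\pi)\,L_{x_{\pi(1)}}\cdots L_{x_{\pi(m)}}x_0
\]
lie in $I$. So the product of two copies of this polynomial in disjoint
variables is an essential identity of $D$. By Theorem~\ref{thm:PI},
$\dim D<\infty$. This proves~(1) and the equivalence in~(2).

A non-trivial Lie identity implies a non-trivial multilinear one, so the
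remaining claim of~(2) follows from Theorem~\ref{thm:PI}. If $B$ is nil, then
its finite-dimensional subalgebras are nilpotent by Lemma~\ref{lem:Engel}.
\end{proof}

\begin{proof}[Proof of Theorem~C]
A simple algebra $B$ is not locally nilpotent. Indeed, if $ab\neq0$, then $a$
lies in the ideal generated by $ab$. So $a\in T(D)^+a$ for some finitely
generated subalgebra $D$ containing $a$, and $D$ is not nilpotent. By Theorem~A,
$B$ satisfies no Engel identity. If $B$ is not a Lie algebra, then $B=J(B)$, so
by Theorem~B it is not nil.

Let $B$ be algebraic and not Lie, and let $\operatorname{char}\F=0$. By
Theorem~B, $B$ is the union of its finite-dimensional subalgebras, which form a
directed family. Denote by $\mu(D)$ the smallest ideal of an algebra $D$ with
Malcev quotient. Suppose that $B$ is not Malcev. Then $B=\mu(B)$ is the directed
union of the subalgebras $\mu(D)$ with $\dim D<\infty$, and these are solvable
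by Theorem~\ref{thm:G}(a). Since $B=B^2$, every finite-dimensional subalgebra
$D$ lies in $D_1^2$ for some finite-dimensional solvable subalgebra $D_1$. By
Theorem~\ref{thm:G}(b) and Lemma~\ref{lem:Engel}, $D$ is nilpotent. So $B$ is
locally nilpotent, a contradiction.

Thus $B$ is a simple non-Lie Malcev algebra. By a theorem of
Filippov~\cite{Fil76s}, such an algebra has dimension seven over its centroid.
\end{proof}

\end{document}
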